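\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The sharp Osserman-type inequality]{The sharp Osserman-type inequality\\ for maxfaces in Minkowski space}
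\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all possible triples of genus, number of ends and degree of the Gauss map for complete maxfaces in Minkowski $3$-space. We also determine the topological types of those which are embedded outside a compact set. In particular, there are such maxfaces with two ends in every genus.
\end{abstract}
\maketitle

\section*{Introduction}
Maxfaces are maximal surfaces in the Minkowski $3$-space $L^3$ which may have singular points but no branch points. They were introduced by Umehara and Yamada \cite{UY}, who proved that the Gauss map $g$ of a complete (oriented) maxface $f\colon M\to L^3$ of genus $\gamma$ with $n$ ends satisfies
\[
 2\deg g\ge-\chi(M)+n,\qquad\text{that is,}\qquad \deg g\ge\gamma-1+n, \tag{$*$}
\]
with equality exactly when every end is embedded. Their theorem leaves open for which $(\gamma,n)$ the bound is attained, and whether there are further restrictions on $\deg g$.

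Several partial answers are known. The Lorentzian catenoid and the torus of Kim and Yang \cite{KY} attain equality with $n=2$. The higher genus surfaces in \cite{KY} have branch points. The two-ended maxfaces of genus greater than one in Fujimori--Rossman--Umehara--Yamada--Yang \cite{FRUYY} and Fujimori--Mohamed--Pember \cite{FMP} do not have embedded ends. Genus zero was studied by Imaizumi--Kato \cite{IK} and Kumar--Mohanty \cite{KM}. Bardhan--Biswas--Kumar \cite{BBK} treated maxfaces of any genus with one Enneper end, and the recent examples with many ends in \cite{BBKP} are allowed to have branch points.

Following \cite{FRUYY}, we call a complete maxface \emph{embedded in the wider sense} if it is embedded outside a compact subset of $L^3$. Such a maxface attains equality in $(*)$. The closest earlier work is that of Chen--Dhochak--Kumar--Mohanty \cite{CDKM}, who constructed such maxfaces from Traizet's balanced configurations. Their examples include every positive genus for $n=3$, and genus $2(n-2)^2$ for $n\ge4$. For $n=2$ their balancing condition forces genus zero.

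We shall settle the question for all topological types.

\begin{introtheorem}\label{thm:A}
Let $\gamma\ge0$, $n\ge1$ and $d\ge1$ be integers. There is a complete maxface of genus $\gamma$ with $n$ ends and $\deg g=d$ if and only if
\[
 d\ge\gamma-1+\max\{n,2\}.
\]
\end{introtheorem}

\begin{introtheorem}\label{thm:B}
There is a non-planar complete maxface of genus $\gamma$ with $n$ ends which is embedded in the wider sense if and only if $n\ge2$ and $(\gamma,n)\ne(0,3)$.
\end{introtheorem}

Thus $(*)$ is sharp for every $\gamma$ and every $n\ge2$, it improves by exactly one for non-planar maxfaces with $n=1$, and no larger degree is missing. To our knowledge, no complete maxface with two embedded ends was known in any genus $\gamma\ge2$. Theorem~\ref{thm:B} contrasts with the case of complete embedded minimal surfaces of finite total curvature in $\R^3$, where the catenoid is the only non-planar one with $n=2$ (Schoen \cite{Sc}) or with $\gamma=0$ (L\'opez--Ros \cite{LR}).

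The necessity in both theorems is elementary (Section~\ref{sec:restr}), and the main work is existence. In Section~\ref{sec:few} we treat one and two ends by the mapping degree. The use of interlacing real branch points there comes from the one-ended minimal surfaces of Sato \cite{Sa} and Weber--Wolf \cite{WW}. The case $(n,d)=(1,\gamma+1)$ of Theorem~\ref{thm:A} already follows from their work, see \cite{BBK}. In Section~\ref{sec:necks} we use Traizet's idea of opening nodes \cite{Tr}, adapted to maxfaces in \cite{CDKM}. We glue only two spheres, and create all further ends as poles of a spinor (cf.\ \cite{KS}). The required configurations are given in Section~\ref{sec:ex}, where the proofs of both theorems are completed.

\section{Preliminaries}\label{sec:prelim}
The metric of $L^3$ is $-(dx^0)^2+(dx^1)^2+(dx^2)^2$. A maxface is \emph{complete} if its first fundamental form agrees with a complete Riemannian metric outside a compact set. Instead of the Weierstrass data $(g,\omega)$, we use the forms $\alpha=\omega$, $\eta=g\omega$ and $\beta=g^2\omega$.

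\begin{fact}[{\cite[Theorem 2.6, Proposition 4.5, Corollary 4.8]{UY}}]\label{fact:W}
Let $\overline M$ be a compact Riemann surface and $M=\overline M\setminus\{p_1,\dots,p_n\}$. Let $\alpha,\beta,\eta$ be meromorphic $1$-forms on $\overline M$ with $\alpha\beta=\eta^2$, and set $g=\eta/\alpha$. Suppose that
\begin{enumerate}
\item[(W1)] $\alpha$ and $\beta$ are holomorphic on $M$ and have no common zero there,
\item[(W2)] each $p_j$ is a pole of $\alpha$ or of $\beta$, and $|g(p_j)|\ne1$,
\item[(W3)] $\Re\oint\eta=0$ and $\oint(\alpha+\bar\beta)=0$ for all loops in $M$.
\end{enumerate}
Then
\[
 f^0=-2\Re\int\eta,\qquad X:=f^1-\ii f^2=\int(\alpha+\bar\beta)
\]
define a complete maxface $f\colon M\to L^3$ with Gauss map $g$. Every complete maxface arises in this way.
\end{fact}

Let $\mu_j$ be the larger of the pole orders of $\alpha$ and $\beta$ at $p_j$.

\begin{fact}[{\cite[Proposition 4.10, Theorem 4.11 and its proof]{UY}}]
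We have $\mu_j\ge2$, with equality if and only if the end $p_j$ is embedded. Moreover,
\begin{equation}\label{eq:deg}
 2\deg g=2\gamma-2+\mu_1+\dots+\mu_n .
\end{equation}
\end{fact}

Since $|g(p_j)|\ne1$, we have $|X|\to\infty$ at each end. For the same reason, a rigid motion of $L^3$ makes $g$ vanish at any one chosen end.

\begin{lemma}\label{lem:end}
An end with $\mu_j=2$ is a graph $f^0=\lambda_j(X)+O(\log|X|)$ over the exterior of a disc. Here $\lambda_j$ is a real linear function, which vanishes if and only if $g(p_j)\in\{0,\infty\}$. In that case
\[
 f^0=2r_j\log|X|+e_j+o(1)\qquad(r_j=\Res_{p_j}\eta,\quad e_j\in\R).
\]
\end{lemma}
\begin{proof}
Let $1/Z$ be a coordinate centered at $p_j$. Then $X=aZ+\overline{bZ}+E(Z)$, where $E=O(\log|Z|)$, $dE=O(1/|Z|)$ and $|b/a|=|g(p_j)|^2\ne1$. After cutting off $E$ on a large disc, its Lipschitz constant is as small as we like. Hence $X$ agrees near $Z=\infty$ with a diffeomorphism of the plane. Moreover, $f^0=\Re(hZ)+2r_j\log|Z|+\text{const.}+o(1)$ with $h^2=4ab$. If $ab=0$, then $|X|/|Z|$ has a positive limit. The assertions follow.
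\end{proof}

In particular, $f$ is embedded in the wider sense if $\mu_j=2$ and $g(p_j)\in\{0,\infty\}$ for all $j$, and the pairs $(r_j,e_j)$ are mutually distinct.

\section{Restrictions}\label{sec:restr}
\begin{proposition}\label{prop:restr}
Let $f$ be a non-planar complete maxface.
\begin{enumerate}
\item If $n=1$, then the end is not embedded, and $\deg g\ge\gamma+1$.
\item If $(\gamma,n)=(0,3)$, then $f$ is not embedded in the wider sense.
\end{enumerate}
\end{proposition}
For a classification in genus zero with three embedded ends, see \cite{IK}.
\begin{proof}
We may assume $g(p_1)=0$.

(1) If $\mu_1=2$, then $\eta=g\alpha$ has at most a simple pole at $p_1$. By the residue theorem, $\eta$ is holomorphic on $\overline M$. Then $f^0$ is harmonic on $\overline M$ and hence constant, a contradiction. So $\mu_1>2$, and \eqref{eq:deg} gives $\deg g>\gamma$.

(2) Suppose the contrary. Then all $\mu_j=2$. If $\lambda_j\ne\lambda_1=0$, the difference of the two graphs changes sign on every large circle, which is impossible. Thus $g(p_j)\in\{0,\infty\}$ for all $j$. So at each end one of $\alpha,\beta$ is holomorphic, and the other has a double pole whose residue vanishes by (W3).

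Both forms are non-zero, so each has a pole on the sphere. Hence one of them, say $\alpha$, has exactly two poles, which we place at $z=0,\infty$. Its zeros have even order, by $\alpha\beta=\eta^2$, (W1) and the fact that $\beta$ has order $-2$ at the third end. Therefore $\alpha=C(z-z_0)^2dz/z^2$ with $Cz_0\ne0$. This form has a non-zero residue, a contradiction.
\end{proof}

\section{Maxfaces with one or two ends}\label{sec:few}
In this section we prove the following two assertions.

\begin{theorem}\label{thm:one}
For all $\gamma\ge0$ and $d\ge\gamma+1$, there is a complete maxface of genus $\gamma$ with one end and $\deg g=d$.
\end{theorem}

\begin{theorem}\label{thm:two}
For each $\gamma\ge0$, there is a complete maxface of genus $\gamma$ with two ends which is embedded in the wider sense.
\end{theorem}

Fix $N\ge1$. Let $\Delta$ be the open simplex of all $\bx=(x_0,\dots,x_{2N})$ such that $-1=x_0<x_1<\dots<x_{2N}=1$. Let $\Delta^s\subset\Delta$ be the $(N-1)$-dimensional simplex given by $x_{2N-j}=-x_j$. For $1\le k\le2N$, we denote by $l_k$ the length of $J_k=(x_{k-1},x_k)$. For $T\ge0$, we set
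\[
 R(x)=\prod_{j=0}^{2N}(x-x_j)^{(-1)^j},\quad
 w(x)=\frac1{1+T^2x^2},\quad
 Q_k(\bx,T)=\frac{\int_{J_k}|R|^{1/2}w^{3/2}dx}{\int_{J_k}|R|^{-1/2}w^{1/2}dx}.
\]
The zeros and poles of $R$ interlace. So $1/R$ is a convex combination of the functions $1/(x-x_{2j})$, and $R/(x^2-1)$ is a convex combination of the functions $1/(x-x_{2j-1})$. Hence $R'>0$ on $\R$ away from the poles. With $\delta(x)=\min_j|x-x_j|$, we also get
\begin{equation}\label{eq:R}
 \delta\le|R|\le1/\delta\quad(|x|\le1),\qquad
 |x|-1\le|R|\le|x|+1\quad(|x|>1).
\end{equation}

Consider a sequence $(\bx,T)$ converging to $(\bx_*,T_*)\in\partial\Delta\times[0,\infty)$. We omit the index of the sequence and mark limits by $*$. Away from the entries of $\bx_*$, the function $R$ converges to a rational function $R_*$ with $R_*(x)\sim x$ at infinity. There are adjacent intervals $J_k$ and $J_{k'}$ such that $J_k$ shrinks to a point $\xi$, while $J_{k'}$ tends to an interval $J_*$ of positive length. By \eqref{eq:R}, the functions $|R|^{\pm1/2}$ are uniformly integrable on $[-1,1]$. So the two integrals in $Q_{k'}$ converge to the corresponding finite positive integrals over $J_*$.

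\begin{lemma}\label{lem:short}
Let $J_k$ and $J_{k'}$ be any such intervals. If their common endpoint is a zero of $R$, then $\limsup Q_k\le w_*(\xi)|R_*(\xi)|$. If it is a pole, then $\liminf Q_k\ge w_*(\xi)|R_*(\xi)|$. Here $|R_*(\xi)|\in[0,\infty]$.
\end{lemma}
\begin{proof}
Since $Q_k(\bx,T)/Q_k(\bx,0)\to w_*(\xi)$, we may assume $T=0$. Let $a$ be the zero and $b$ the pole bounding $J_k$, and write $R=S\cdot(x-a)/(x-b)$. The two integrals $\int_{J_k}|(x-a)/(x-b)|^{\pm1/2}dx$ are equal, by reflection in the midpoint of $J_k$. Therefore
\[
 \inf_{J_k}|S|\le Q_k\le\sup_{J_k}|S|.
\]
The zeros and poles of $S$ still interlace, so $S'>0$. None of them lies in the interior of $\overline{J_k\cup J_{k'}}$, and $S$ has the same sign as $R$ on $J_{k'}$. Hence $|S|$ is monotone on this interior, in the same direction as $|R|$ on $J_{k'}$.

If the common endpoint is a zero, it follows that $Q_k\le|S(x)|$ for all $x\in J_{k'}$. If it is a pole, the opposite inequality holds. For fixed $x\in J_*$ we have $S(x)\to R_*(x)$. Passing to the limit and then letting $x\to\xi$, we get the assertion.
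\end{proof}

We set $D_j=(-1)^j(Q_{j+1}-Q_j)$, and consider the maps
\[
 D=(D_1,\dots,D_{2N-1})\ \text{ on }\Delta\times[0,\infty),\qquad
 D^s=(D_1,\dots,D_{N-1})\ \text{ on }\Delta^s\times[0,\infty).
\]

\begin{lemma}\label{lem:degree}
The map $D(\cdot,0)$ has a compact zero set in $\Delta$, and its Brouwer degree at $0$ is $\pm1$. If $N\ge2$, the same holds for $D^s(\cdot,0)$ on $\Delta^s$.
\end{lemma}
\begin{proof}
Let $\bx\to\bx_*\in\partial\Delta$, and choose $j$ such that exactly one of $l_j,l_{j+1}$ tends to $0$. Write $\{j,j+1\}=\{k,k'\}$ as above. The limit of $Q_{k'}(\bx,0)$ is a weighted mean of the non-constant monotone function $|R_*|$ on $J_*$. So it is larger than $|R_*(\xi)|$ if $x_j$ is a zero ($j$ even), and smaller if $x_j$ is a pole ($j$ odd). By Lemma~\ref{lem:short}, $D_j(\bx,0)$ is eventually non-zero with the sign of $l_{j+1}-l_j$.

Consequently, the zeros of the linear homotopy from $D(\cdot,0)$ to $(l_{j+1}-l_j)_j$ do not accumulate at $\partial\Delta$. The latter map is affine and has exactly one zero in $\Delta$, so its degree is $\pm1$. On $\Delta^s$ we can choose $j\le N-1$, and the same argument applies.
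\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
If $\gamma=0$, take $(g,\omega)=(z^d,dz)$ on $\C$. Let $N=\gamma\ge1$, and for small $\eps>0$ set
\[
 (P_1,P_2)=\begin{cases}(1,\,1+\eps x^s)&\text{if }d=N+1+2s,\ s\ge0,\\
 (1+\eps x^s,\,1)&\text{if }d=N+2s,\ s\ge1.\end{cases}
\]
As $\eps\to0$, the quotients $\int_{J_k}P_2^2|R|^{1/2}dx\big/\int_{J_k}P_1^2|R|^{-1/2}dx$ converge to $Q_k(\bx,0)$, locally uniformly on $\Delta$. By Lemma~\ref{lem:degree}, for small $\eps$ there is an $\bx\in\Delta$ at which they all have the same value $1/c>0$.

Let $\overline M$ be the curve $y^2=cR(x)$, which has genus $N$, and let $M$ be the complement of the point $x=\infty$. We set
\[
 \alpha=\ii\,P_1^2\,\frac{dx}{y},\qquad \beta=\ii\,P_2^2\,y\,dx,\qquad \eta=\ii\,P_1P_2\,dx .
\]
These forms are holomorphic on $M$. We have $\alpha\ne0$ at the zeros of $R$ and $\beta\ne0$ at its finite poles, and $P_1,P_2$ have no common zero. So (W1) holds. The pole orders of $\alpha$ and $\beta$ at infinity are $2+4\deg P_1$ and $4+4\deg P_2$. They differ, which gives (W2), and \eqref{eq:deg} gives the degree $d$.

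The form $\eta$ is exact. On a lift of $J_k$ we have $y=u|cR|^{1/2}$ with a constant $u$ of modulus one, and so
\[
 \alpha+\bar\beta=\ii\,\bar u\,\bigl(P_1^2|cR|^{-1/2}-P_2^2|cR|^{1/2}\bigr)dx
\]
has integral zero. The cycles formed by the two lifts of each $J_k$ generate $H_1(M)$. Hence (W3) holds.
\end{proof}

For two ends we need one more equation. Let $J_0=(1,\infty)$, and for $T>0$ define $Q_0$ by the same formula as $Q_k$. By \eqref{eq:R}, for small $T$ its numerator is at least a constant times $T^{-3/2}$, and its denominator is at most a constant times $T^{-1/2}$. So $Q_0\to\infty$ uniformly as $T\to0$. Thus $E=1-Q_1/Q_0$ extends continuously to $\Delta^s\times[0,\infty)$, with $E=1$ at $T=0$.

\begin{lemma}\label{lem:compact}
The set $K=\{(\bx,T)\in\Delta^s\times[0,\infty)\,;\,Q_1=\dots=Q_N,\ E\ge0\}$ is compact.
\end{lemma}
\begin{proof}
At a point of $K$, put $c=1/Q_1$ and $\rho=(c|R|w)^{1/2}$. This is an even function of $x$, and
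\begin{equation}\label{eq:rho}
 \int_{J_k}\Bigl(\rho-\frac1\rho\Bigr)w\,dx=0\quad(1\le k\le2N),\qquad
 \int_{J_0}\Bigl(\rho-\frac1\rho\Bigr)w\,dx\ge0\quad(\text{if }T>0).
\end{equation}

We first show that $T$ is bounded on $K$. Let $T\ge1$. There is an $x>1$ with $\rho(x)\ge1$. By \eqref{eq:R}, $1\le c(x+1)/(T^2x^2)\le2c/T^2$. Adding the equalities in \eqref{eq:rho}, we obtain
\[
 \frac{T^2}{2^{5/2}}\int_{-1/T}^{1/T}\delta^{1/2}dx
 \le c\int_{-1}^1|R|^{1/2}w^{3/2}dx
 =\int_{-1}^1|R|^{-1/2}w^{1/2}dx\le\int_{-1}^1\delta^{-1/2}dx .
\]
The right-hand side is bounded in terms of $N$. The interval $(-1/T,1/T)$ contains an open interval of length $1/((N+1)T)$ free of the $x_j$. So the left-hand side is at least $C_NT^{1/2}$ with $C_N>0$. Hence $T$ is bounded.

It remains to exclude a sequence in $K$ converging to $(\bx_*,T_*)$ with $\bx_*\in\partial\Delta$. Take $J_k$, $J_{k'}$, $\xi$ and $J_*$ as before. Then $c=1/Q_{k'}$ has a finite positive limit, and $\rho$ tends to $\rho_*=(c_*|R_*|w_*)^{1/2}$. The rational function $R_*w_*$ has a simple zero or pole at infinity, so $\rho_*$ is not constant on any interval.

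There are $x'>1$ and $\Lambda>1$ with $\rho_*(x')>\Lambda$. Indeed, if $T_*=0$, then $\rho_*$ tends to infinity with $x$. If $T_*>0$, the inequality in \eqref{eq:rho} passes to the limit by \eqref{eq:R}. So we may assume $\rho(\pm x')>\Lambda$ along the sequence.

We claim that $\min\{\rho,\Lambda\}$ is monotone on each of $J_1,\dots,J_{2N}$. This is clear if $T=0$. Let $T>0$ and $0<\lambda\le\Lambda$. The equation $\rho=\lambda$ has a solution in each of these $2N$ intervals, since $\rho$ runs between $0$ and $\infty$ there. It has at least two solutions in each of $\pm J_0$, since $\rho$ vanishes at $\pm1$ and at infinity. All of them are solutions of $(cRw)^2=\lambda^4$, and $(cRw)^2$ has degree $2N+4$. So there is exactly one solution in each bounded interval. As $\lambda\in(0,\Lambda]$ is arbitrary, the claim follows.

Suppose that the common endpoint of $J_k$ and $J_{k'}$ is a zero of $R$. Since $cQ_k=1$, Lemma~\ref{lem:short} gives $\rho_*(\xi)\ge1$. By the claim, $\min\{\rho_*,\Lambda\}$ does not decrease as we move away from $\xi$ in $J_*$. So $\rho_*\ge1$ on $J_*$. If the common endpoint is a pole, we get $\rho_*\le1$ on $J_*$ in the same way, using $\Lambda>1$. But $\int_{J_*}(\rho_*-1/\rho_*)w_*dx=0$. In both cases $\rho_*\equiv1$ on $J_*$, a contradiction.
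\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $\gamma=0$ and $1$, we have the Lorentzian catenoid and the Kim--Yang torus (\cite{KY}, \cite[Theorem B]{FRUYY}). Let $N=\gamma-1\ge1$.

We first show that $E$ vanishes somewhere on $K$. If $N=1$, then $\Delta^s$ is a point, and $E=0$ at the largest $T$ in $K$. Let $N\ge2$, and suppose $E>0$ on $K$. Take a relatively compact open neighborhood $O$ of $K$ in $\Delta^s\times[0,\infty)$ with $E>0$ on its closure. Then $D^s$ has no zero on the relative boundary of $O$. By homotopy invariance, the degree of $D^s(\cdot,T)$ on the slice $\{\bx\,;\,(\bx,T)\in O\}$ does not depend on $T$. For $T=0$ the slice contains all zeros, so the degree is $\pm1$ by Lemma~\ref{lem:degree}. For large $T$ the slice is empty, a contradiction.

Take a point of $K$ with $E=0$. Then $T>0$, and $(\rho-1/\rho)w$ has integral zero over each of $J_1,\dots,J_{2N}$ and $\pm J_0$. We define a curve $\overline M$ and forms on it by
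\[
 g^2=\frac{cR(x)}{1+T^2x^2},\qquad \eta=\frac{\ii\,dx}{1+T^2x^2},\qquad \alpha=\frac\eta g,\qquad\beta=g\eta .
\]
The double covering $x$ is branched over $x_0,\dots,x_{2N}$, $\infty$ and $\pm\ii/T$, so the genus is $N+1=\gamma$. Let $M$ be the complement of the two points $x=\pm\ii/T$. At these points $g$ and $\eta$ have simple poles. At the other branch points, $\eta$ has a simple zero and $g$ has a simple zero or pole. There are no further zeros or poles. Hence (W1) and (W2) hold, with $\mu_1=\mu_2=2$.

Let $\Gamma\subset M$ be the graph lying over $\R\cup\{\infty\}$. Each half plane contains exactly one branch value, so $M\setminus\Gamma$ consists of two punctured discs. Thus $\Gamma$ is a deformation retract of $M$. Along each edge of $\Gamma$ we have $g=u\rho$ with a constant $u$ of modulus one, and
\[
 \Re\eta=0,\qquad \alpha+\bar\beta=\ii\,\bar u\,(1/\rho-\rho)\,w\,dx .
\]
So both integrals vanish on every edge, and (W3) holds. Finally, $g=\infty$ at both ends, and the residues of $\eta$ there are non-zero and opposite. By Lemma~\ref{lem:end}, the maxface is embedded in the wider sense.
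\end{proof}

\section{Maxfaces with small necks}\label{sec:necks}
A \emph{configuration} consists of distinct points $a_1,\dots,a_m,q_1,\dots,q_k\in\C$ ($m\ge1$, $k\ge0$), non-zero real numbers $c_1,\dots,c_k$, and a polynomial $P$. Its \emph{forces} are
\begin{align*}
 F_i&=P(a_i)+\sum_{i'\ne i}\frac2{a_i-a_{i'}}+\sum_j\frac{c_j}{a_i-q_j},\\
 G_j&=P(q_j)+\sum_i\frac1{q_j-a_i}+\sum_{j'\ne j}\frac{c_{j'}}{q_j-q_{j'}} .
\end{align*}

\begin{definition}\label{def:type}
Suppose that all forces vanish. The configuration is \emph{of type $\ell\ge1$} if $\deg P=\ell$ and the map $(a,q)\mapsto(F,G)$ is a submersion at it. It is \emph{of type $0$} if $P=0$, $k\ge1$, and
\begin{enumerate}
\item the map $(a,q,c_1)\mapsto(F_2,\dots,F_m,G_1,\dots,G_k)$ is a submersion at it, where $c_1$ is regarded as a complex variable,
\item $m+\sum_{j\ge2}c_j\ne0$, $\ 2m+\sum_{j\ge1}c_j\ne0$, and $m,c_1,\dots,c_k$ are distinct.
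\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:necks}
Given a configuration of type $\ell\ge0$, there is a complete maxface of genus $\gamma=m-1$ with $n=k+2$ ends and $\deg g=\gamma-1+n+\ell$. If $\ell=0$, it can be taken to be embedded in the wider sense.
\end{theorem}

We first prepare the Weierstrass data. Let $\bp=(a,b,q,c,\tau)$ be complex parameters in a small closed ball about the point $\bp^0$ given by the configuration, $b_i=\bar a_i$ and $\tau_i=1$ ($1\le i\le m$). We set
\begin{equation}\label{eq:phi}
 \varphi(z)=P(z)+\sum_i\frac{\tau_i}{z-a_i}+\sum_j\frac{c_j}{z-q_j},\qquad
 \psi(w)=\sum_i\frac{\tau_i}{w-b_i}.
\end{equation}
Fix $\sigma>0$ such that the mutual distances of the $a_i,q_j$, and those of the $b_i$, exceed $4\sigma$. For small $\eps>0$, put $t_i=\eps\tau_i$. From two Riemann spheres with coordinates $z$ and $w$, remove the closed discs of radius $|t_i|^2/\sigma$ about $a_i$ and $b_i$. Identify what remains of the open discs of radius $\sigma$ about these points by
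\begin{equation}\label{eq:glue}
 (z-a_i)(w-b_i)=-t_i^2 .
\end{equation}
We get a compact Riemann surface $\overline M$ of genus $m-1$. It is the union of
\[
 \Sigma_z=\{|z-a_i|\ge|t_i|\text{ for all }i\}\quad\text{and}\quad
 \Sigma_w=\{|w-b_i|\ge|t_i|\text{ for all }i\}.
\]
Let $M=\overline M\setminus\{\infty_z,\infty_w,q_1,\dots,q_k\}$, $\delta_z=\min_i|z-a_i|$ and $\delta_w=\min_i|w-b_i|$. All estimates below are uniform in $\bp$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:spinor}
For small $\eps$, there are meromorphic functions $u_1,u_2$ near $\Sigma_z$ and $v_1,v_2$ near $\Sigma_w$, depending continuously on $\bp$, with the following properties. For $s,s'\in\{1,2\}$, the forms $u_su_{s'}dz$ and $v_sv_{s'}dw$ agree under \eqref{eq:glue}. On $\Sigma_z$ and $\Sigma_w$,
\begin{equation}\label{eq:est}
\begin{aligned}
 u_1&=1+O(\eps^2/\delta_z),&\qquad v_1&=-\eps\psi+O(\eps^3/\delta_w),\\
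 u_2&=\eps\varphi+O(\eps^3/\delta_z),&\qquad v_2&=1+O(\eps^2/\delta_w),
\end{aligned}
\end{equation}
where the error terms are holomorphic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:necks}]
By the lemma, $\alpha=u_1^2dz$, $\beta=u_2^2dz$ and $\eta=u_1u_2dz$ extend to $\overline M$. Since $u_1=1+O(\eps)$ on $\Sigma_z$ and $v_2=1+O(\eps)$ on $\Sigma_w$, (W1) holds. The only pole of $\alpha$ is a double pole at $\infty_z$, so $\alpha$ has no residue. The form $\beta$ has double poles at $\infty_w$ and the $q_j$, and $g=\infty$ there. At $\infty_z$, if $\ell=0$, then $\beta$ is holomorphic and $g=0$. If $\ell\ge1$, then $\beta$ has a pole of order $2\ell+2$ and $g=\infty$. So (W2) holds, and \eqref{eq:deg} will give the stated degree. We shall choose $\bp$ so that (W3) holds.

\emph{Step 1: the periods.}
Let $A_i$ be the positively oriented circle $|z-a_i|=\sigma$. It is homologous to the negatively oriented circle $|w-b_i|=\sigma$. Fix base points $z_0$ and $w_0$. Let $C_i$ be a path which runs
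\begin{itemize}
\item from $z_0$ to $a_i+\sigma$, and then straight to $z=a_i+t_i$, that is, $w=b_i-t_i$,
\item from there straight to $b_i-\sigma$, and then to $w_0$.
\end{itemize}
The first and last pieces are taken to depend continuously on $\bp$, to have bounded length, and to keep distance at least $\sigma$ from all $a_i,q_j,b_i$. The $A_i$, the cycles $B_i=C_i-C_1$ ($i\ge2$) and small loops about the $q_j$ generate $H_1(M)$. Integrating \eqref{eq:est}, we get
\[
 \int_{C_i}\alpha=a_i-z_0+O(\eps),\quad
 \int_{C_i}\beta=w_0-b_i+O(\eps),\quad
 \int_{C_i}\eta=2\eps\tau_i\log\eps+O(\eps).
\]
By these formulas and \eqref{eq:est}, the following limits hold uniformly as $\eps\to0$:
\begin{align}
 -\frac1{2\pi\eps}\Re\oint_{A_i}\eta&\to\Im\tau_i,\label{p1}\\
 \frac1{2\eps\log\eps}\Re\oint_{B_i}\eta&\to\Re(\tau_i-\tau_1)\qquad(i\ge2),\label{p2}\\
 \oint_{B_i}(\alpha+\bar\beta)&\to(a_i-\bar b_i)-(a_1-\bar b_1)\qquad(i\ge2),\label{p3}\\
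 \eps^{-1}\Im\Res_{q_j}\eta&\to\Im c_j,\label{p4}\\
 \eps^{-2}\Res_{q_j}\beta&\to\Res_{q_j}\varphi^2,\label{p5}\\
 \frac1{2\pi\ii\,\eps^2}\oint_{A_i}(\bar\alpha+\beta)&\to\Res_{a_i}\varphi^2+\overline{\Res_{b_i}\psi^2}.\label{p6}
\end{align}
Condition (W3) says that all left-hand sides vanish. Let $\Phi_\eps(\bp)$ be the collection of the left-hand sides and $\Phi_0(\bp)$ its limit. If $\ell=0$, we leave out \eqref{p4} for $j=1$ and \eqref{p6} for $i=1$.

The components \eqref{p1}--\eqref{p4} of $\Phi_0$ form a surjective real linear map. It vanishes on the affine subspace where $\tau_i=1$, $b_i=\bar a_i$ and the $c_j$ have their given values, except that $c_1$ is free if $\ell=0$. On this subspace, the limits \eqref{p5} and \eqref{p6} are $2c_jG_j$ and $2F_i$. By Definition~\ref{def:type}, $\Phi_0$ therefore vanishes at $\bp^0$ and is a submersion there.

Restrict to an affine subspace through $\bp^0$ on which $\Phi_0$ is a local diffeomorphism. Since $\Phi_\eps$ is continuous and converges uniformly, the Brouwer degree gives zeros $\bp_\eps$ of $\Phi_\eps$ for small $\eps$, with $\bp_\eps\to\bp^0$. This proves the theorem for $\ell\ge1$. From now on, let $\ell=0$ and $\bp=\bp_\eps$.

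\emph{Step 2: the two remaining equations.}
The form $\beta$ has no residue at the $q_j$, hence none at its last pole $\infty_w$. The cycle $\sum_iA_i$ is homologous to a loop about $\infty_w$, so the periods of $\alpha$ and $\beta$ along it vanish. This gives the equation \eqref{p6} for $i=1$.

The residues of $\eta$ at $q_j$, $\infty_w$ and $\infty_z$ are
\begin{equation}\label{eq:res}
 r_j=\eps(c_j+o(1)),\qquad r_w=\eps(m+o(1)),\qquad r_z=-r_w-\sum_jr_j .
\end{equation}
We know that $r_w,r_2,\dots,r_k$ are real, and must show that $r_1$ is real. The forms $\alpha,\beta$ have no residues, and $\oint\beta=-\overline{\oint\alpha}$ on all cycles. Riemann's bilinear relation for a canonical homology basis $\{\mathcal A_s,\mathcal B_s\}$ of $\overline M$ reads
\[
 \sum_s\Bigl(\oint_{\mathcal A_s}\alpha\oint_{\mathcal B_s}\beta-\oint_{\mathcal B_s}\alpha\oint_{\mathcal A_s}\beta\Bigr)
 =2\pi\ii\sum\Res\Bigl(\beta\int\alpha\Bigr).
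\]
The left-hand side is purely imaginary. Since $\alpha\beta=\eta^2$, the residues on the right are $r_j^2$ at $q_j$, $r_w^2$ at $\infty_w$, and $-r_z^2$ at $\infty_z$. Hence
\[
 r_1^2-r_z^2=-2r_1S-S^2\qquad\Bigl(S=r_w+\sum_{j\ge2}r_j\Bigr)
\]
is real. The real number $S$ is non-zero for small $\eps$, by Definition~\ref{def:type}(2). So $r_1$ is real, and (W3) holds.

\emph{Step 3: embeddedness.}
All ends have $\mu=2$ and $g\in\{0,\infty\}$. By \eqref{eq:res} and Definition~\ref{def:type}(2), the residues are mutually distinct for small $\eps$, except that $r_z$ might equal some $r_j$. So we compare the constants $e_z$ and $e_j$ of Lemma~\ref{lem:end}, normalizing $f^0(z_0)=0$.

By \eqref{eq:est}, near $\infty_z$ we have $f^0=2r_z\log|z|+O(\eps)$ and $|X|/|z|\to1$. Thus $e_z=O(\eps)$. Near $q_j$ we have $f^0=-2r_j\log|z-q_j|+O(\eps)$ and $|X|\,|z-q_j|\to\eps^2|c_j|^2$. Thus $e_j=-4r_j\log\eps+O(\eps)$. Hence $e_j\ne e_z$ for small $\eps$, and $f$ is embedded in the wider sense.
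\end{proof}

\section{Examples}\label{sec:ex}
For a configuration, $\varphi$ denotes the function \eqref{eq:phi} with $\tau_i=1$. A configuration of type $\ell$ is called \emph{extendable} if $\varphi$ has a simple zero in $\C$. If $P=0$, we have the following identities, also for complex $c_j$:
\begin{gather}
 \sum_iF_i+\sum_jc_jG_j=0,\label{eq:id1}\\
 \sum_ia_iF_i+\sum_jc_jq_jG_j=m(m-1)+m\sum_jc_j+\sum_{j<j'}c_jc_{j'}.\label{eq:id2}
\end{gather}
The next proposition adds one end without changing the genus. Placing a weak vortex at a stagnation point is a known device for point vortex equilibria, see Aref--Vainchtein \cite{AV}.

\begin{proposition}\label{prop:add}
If there is an extendable configuration of type $\ell$ for $(m,k)$, then there is one for $(m,k+1)$.
\end{proposition}
\begin{proof}
Let $z_*$ be a simple zero of $\varphi$. Add a point $q=q_{k+1}$ with weight $c=c_{k+1}$. For $c=0$, the old forces do not depend on $q$, and $G_{k+1}=\varphi(q)$. Since $\varphi'(z_*)\ne0$, the enlarged map in Definition~\ref{def:type} vanishes and is a submersion at $q=z_*$. By the implicit function theorem, for small real $c\ne0$ it has a nearby zero, at which it is still a submersion.

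If $\ell=0$, then $F_1=0$ by \eqref{eq:id1}. The right-hand side of \eqref{eq:id2} thus vanishes. This is a linear equation for $c_1$ with real coefficients, and the coefficient $m+\sum_{j\ge2}c_j$ of $c_1$ is non-zero. So $c_1$ is real. Condition (2) of Definition~\ref{def:type} persists for small $c$.

Since $G_{k+1}=0$, the new function $\tilde\varphi$ satisfies $(z-q)\tilde\varphi=(z-q)^2h(z)+c$ near $z_*$. Here $h$ is holomorphic and tends to $\varphi/(z-z_*)$ as $c\to0$. By Hurwitz's theorem, $(z-q)^2h+c$ has two zeros close to $z_*$, and they differ from $q$. Its derivative $(z-q)(2h+(z-q)h')$ does not vanish at them, so they are simple.
\end{proof}

\begin{example}[Type $0$ with $m\ge2$, $k=1$]\label{ex:CHM}
This is the Costa--Hoffman--Meeks configuration of \cite{Tr,CDKM}. Let the $a_i$ be the $m$-th roots of unity, $q_1=0$ and $c_1=1-m$. Then $G_1=0$. Put $p=\prod_i(z-a_i)$ and $H=zp''+c_1p'$. As long as $q_1=0$, we have $H(a_i)=a_ip'(a_i)F_i$. For our data $H\equiv0$, so all $F_i$ vanish.

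Consider a vector in the kernel of the differential in Definition~\ref{def:type}(1) with $\dot q_1=0$. By \eqref{eq:id1}, all $\dot F_i$ vanish. Hence $\dot H$, which has degree at most $m-1$, has $m$ zeros. Writing $\dot p=\sum_{s<m}p_sz^s$, we get
\[
 0=\dot H=m\dot c_1z^{m-1}+\sum_{s<m}s(s-m)p_sz^{s-1}.
\]
So $\dot c_1=0$ and $\dot p$ is constant. The whole kernel thus has dimension at most $2$, and the map from $\C^{m+2}$ to $\C^m$ is a submersion. Condition (2) is clear, and $\varphi=(z^m+m-1)/(z(z^m-1))$ has simple zeros.
\end{example}

\begin{example}[Type $0$ with $m=1$, $k=2$]\label{ex:zero}
Let $a_1=1$, $(q_1,q_2)=(0,-2)$ and $(c_1,c_2)=(-2/3,2)$. All forces vanish and condition (2) holds. Condition (1) follows from $\partial G_1/\partial a_1=1$, $\partial G_1/\partial c_1=0$ and $\partial G_2/\partial c_1=-1/2$. The function $\varphi=(7z^2-2z+4)/(3z(z-1)(z+2))$ has simple zeros.
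\end{example}

\begin{example}[Type $\ell\ge1$ with $m\ge1$, $k=0$]\label{ex:hermite}
We use the classical equilibrium of Stieltjes. Let $P=-2z$, and let the $a_i$ be the zeros of the Hermite polynomial $H_m$, which are real and simple. The equation $H_m''-2zH_m'+2mH_m=0$ gives $F_i=0$. The Jacobian matrix of $F$ has off-diagonal entries $2(a_i-a_{i'})^{-2}$ and diagonal entries $-2-2\sum_{i'\ne i}(a_i-a_{i'})^{-2}$. It is strictly diagonally dominant, hence invertible.

To the right of the largest $a_i$, the function $\varphi$ decreases from $+\infty$ to $-\infty$ with $\varphi'<0$. So the configuration is extendable of type $1$. For $\ell\ge2$, replace $P$ by $-2z+\kappa z^\ell$ with small $\kappa\ne0$. The implicit function theorem then gives an extendable configuration of type $\ell$.
\end{example}

\begin{example}[{A trinoid from \cite{FRUYY}}]\label{ex:trinoid}
On $\C\setminus\{\pm1\}$, let
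\[
 g=2\Bigl(1+\frac2{z-1}-\frac2{z+1}\Bigr),\qquad\omega=dz .
\]
The residues of $\eta$ are real, those of $\alpha$ and $\beta$ vanish, and $g(\infty)=2$. So we have a complete maxface with $(\gamma,n,\deg g)=(0,3,2)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Necessity is Proposition~\ref{prop:restr}, and the case $n=2$ is Theorem~\ref{thm:two}. By Examples~\ref{ex:CHM}, \ref{ex:zero} and Proposition~\ref{prop:add}, configurations of type $0$ exist for all $m\ge2$, $k\ge1$, and for $m=1$, $k\ge2$. Theorem~\ref{thm:necks} then gives all $(\gamma,n)$ with $\gamma\ge1$, $n\ge3$, and with $\gamma=0$, $n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Necessity follows from $(*)$ and Proposition~\ref{prop:restr}(1). The case $n=1$ is Theorem~\ref{thm:one}. Let $n\ge2$ and $\ell=d-(\gamma-1+n)\ge0$. If $\ell=0$, we use Theorem~\ref{thm:B}, or Example~\ref{ex:trinoid} when $(\gamma,n)=(0,3)$. If $\ell\ge1$, Example~\ref{ex:hermite} and Proposition~\ref{prop:add} give a configuration of type $\ell$ with $(m,k)=(\gamma+1,n-2)$, and Theorem~\ref{thm:necks} applies.
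\end{proof}

\appendix
\section{Gluing of spinors}
We prove Lemma~\ref{lem:spinor} by a Neumann series, as is customary in the sewing of Riemann surfaces (cf.\ \cite{TZ}).

\begin{proof}[Proof of Lemma~\ref{lem:spinor}]
Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $\{|\zeta|<\sigma\}$. For $(\xi_i,\theta_i)_{i=1}^m\in\mathcal H^{2m}$, we set
\[
 U_i(z)=\frac{t_i}{z-a_i}\,\theta_i\Bigl(\frac{-t_i^2}{z-a_i}\Bigr),\qquad
 V_i(w)=-\frac{t_i}{w-b_i}\,\xi_i\Bigl(\frac{-t_i^2}{w-b_i}\Bigr).
\]
These functions are holomorphic outside the removed discs and vanish at infinity. Let $(u^0,v^0)$ be $(1,0)$ for $s=1$, and $\bigl(\eps P+\eps\sum_jc_j/(z-q_j),\,1\bigr)$ for $s=2$. Consider the equations
\[
 \xi_i(\zeta)=u^0(a_i+\zeta)+\sum_{i'\ne i}U_{i'}(a_i+\zeta),\qquad
 \theta_i(\zeta)=v^0+\sum_{i'\ne i}V_{i'}(b_i+\zeta).
\]
The sums define a linear operator on $\mathcal H^{2m}$ of norm $O(\eps)$. It is norm-continuous in $\bp$ by Cauchy's estimates, because it evaluates $\xi_{i'}$ and $\theta_{i'}$ only near $0$. So for small $\eps$ there is a unique solution, and it is continuous in $\bp$. It satisfies
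\[
 (\xi_i,\theta_i)=(1+O(\eps^2),\,O(\eps))\quad(s=1),\qquad
 (\xi_i,\theta_i)=(O(\eps),\,1+O(\eps^2))\quad(s=2).
\]
Hence $u_s=u^0+\sum_iU_i$ and $v_s=v^0+\sum_iV_i$ satisfy \eqref{eq:est}.

On the $i$-th neck, put $\zeta=z-a_i$, so that $w-b_i=-t_i^2/\zeta$. Then
\[
 u_s=\xi_i(\zeta)+\frac{t_i}\zeta\,\theta_i\Bigl(\frac{-t_i^2}\zeta\Bigr),\qquad
 v_s=\theta_i\Bigl(\frac{-t_i^2}\zeta\Bigr)+\frac\zeta{t_i}\,\xi_i(\zeta).
\]
Thus $u_s=(t_i/\zeta)v_s$. Since $dw=(t_i/\zeta)^2dz$, we obtain $u_su_{s'}dz=v_sv_{s'}dw$.
\end{proof}

\end{document}
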